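\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Def}{Definition}

\begin{document}
\title{A short proof of local stationarity for time-inhomogeneous Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Truquet's theorem that a H\"older family of Markov kernels with a
uniformly contracting power generates a triangular array which is locally stationary in
Wasserstein distance. The assumptions and the rate are unchanged, and the constant is explicit.
One telescoping inequality controls the moments of the invariant probabilities, their regularity
and the approximation error. No preliminary moment bound for the array is needed, and small
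sample sizes require no separate argument. The same inequality gives the two companion theorems,
for total variation and for norms weighted by a drift function.
\end{abstract}

\section{Introduction}
A Markov chain whose transition kernel changes slowly should look stationary over a short window
of time. In statistics, this idea is expressed by the local stationarity of \citet{Dahlhaus}. It
is often verified from an autoregressive representation, as in \citet{DRW}. \citet{T16} showed
that contraction and regularity properties of the kernels are enough, and proved approximation
theorems for three kinds of distances. Later work built on these theorems includes \citet{T20}
and \citet{HW}. Our numbering of Truquet's results, and our comparisons with his proofs, refer
to the 2016 version of his paper.

Our main concern is the Wasserstein theorem, Theorem 3 of \citet{T16}. Its difficulty is a
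circularity. The cost of replacing one kernel by another depends on a moment of the inhomogeneous
chain, and no assumption bounds this moment, since products of different kernels are not assumed
to contract. The original proof, which is the only one known to us, first studies the moments of
iterated kernels and of the invariant probabilities. It then compares products of $m$ kernels,
bounds the moments of the array separately for large and small sample sizes, and inserts that
bound in a recursion over blocks of length $m$.

We replace these steps by one inequality. Let $n$ be the sample size, and let $e_k$ be the
distance between the law of the chain at time $k$ and the invariant probability of the kernel
used at time $k$. Comparing the whole past with this one kernel gives
$$e_k\leq Dn^{-\kappa}\Big(M+\max_{s<k}e_s\Big),$$
where $\kappa$ is the H\"older exponent and $D,M$ are constants. The factor $Dn^{-\kappa}$ need
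not be smaller than one. The recursion runs for only $n$ steps and $n^i\geq i!$ for $i\leq n$, so
it yields the rate $n^{-\kappa}$ for all $n$ at once.

The ingredients have precedents. Telescoping sums are standard in the perturbation theory of
Markov chains; see \citet{Mit} and \citet[Theorem 3.1]{RS}, where the moment is controlled by
assuming a Lyapunov function for the perturbed chain. Fixing the coefficients at their current
value is the freezing method for slowly varying difference equations, for which we refer to
\citet{GM} and \citet{MG}. The idea of bounding the moment at time $k$ by a constant plus $e_k$
is in Truquet's proof. Our contribution is to combine these ideas so that the intermediate
estimates become unnecessary.

We now fix the setting. Let $(E,d)$ be a metric space, $\mathcal{P}(E)$ the set of its Borel
probabilities and $\{Q_u:u\in[0,1]\}$ a family of Markov kernels on $E$. Under each set of
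assumptions below, $Q_u$ will be shown to have a unique invariant probability $\pi_u$. For
$n\geq 1$ and an integer $s\leq n$, put $u_s=\max(s/n,0)$. Let $(X_{n,s})_{s\leq n}$ be a Markov
chain which moves from time $s-1$ to time $s$ according to $Q_{u_s}$, with $X_{n,s}\sim\pi_0$ for
$s\leq 0$. This initial condition is used in the proofs of \citet{T16} and is stated as a
convention in \citet{T20}. For $k+j-1\leq n$, we write $\pi^{(n)}_{k,j}$ for the law of
$(X_{n,k},\ldots,X_{n,k+j-1})$, and $\pi_k^{(n)}$ when $j=1$. The law of $j$ consecutive values of
the stationary chain with kernel $Q_u$ is denoted by $\pi_{u,j}$.

\begin{Def}[Truquet]\label{def}
The array is locally stationary for the distances $\vartheta_j$ if, for every $j\geq 1$,
\begin{enumerate}
\item $u\mapsto\pi_{u,j}$ is continuous for $\vartheta_j$;
\item $\sup_{k\leq n-j+1}\vartheta_j\big(\pi^{(n)}_{k,j},\pi_{u_k,j}\big)\to 0$ as $n\to\infty$.
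\end{enumerate}
\end{Def}

The original definition only asks for distances metrizing weak convergence. Those used here are
stronger: up to a factor $2$, they dominate the bounded Lipschitz distance, which metrizes weak
convergence when $E$ is separable. Our bounds are written with $|u-u_s|$, which is at most the
quantity $|u-s/n|$ of the original statements.

Section \ref{sTV} contains the telescoping inequality and, as a first illustration, the total
variation theorem. The Wasserstein theorem is proved in Section \ref{sW}, and drift conditions are
treated in Section \ref{sV}. For the two companion theorems the gain is smaller, and the arguments
are condensed forms of the original ones. Section \ref{sAux} contains three auxiliary lemmas with
their proofs. No result of \citet{T16} is used, and we do not revisit his results on mixing or
estimation.

\section{A telescoping inequality and the total variation distance}\label{sTV}
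For a measure $\mu$, a kernel $P$ and a function $f$, we write $\mu f=\int f\,d\mu$,
$Pf(x)=\int P(x,dy)f(y)$ and $\mu P=\int\mu(dx)P(x,\cdot)$. If $\mu$ is a measure on $E^j$, then
$\mu\otimes P$ is the measure $\mu(dx_1,\ldots,dx_j)P(x_j,dx_{j+1})$ on $E^{j+1}$.

To treat both conditions of Definition \ref{def} together, we consider a chain with kernels
$Q_{t_s}$, marginals $\mu_s=\mu_{s-1}Q_{t_s}$ and finite-dimensional laws $\mu_{k,1}=\mu_k$,
$\mu_{k,j+1}=\mu_{k,j}\otimes Q_{t_{k+j}}$. Only two cases occur.
\begin{description}
\item[(S)] The stationary chain: $t_s=v$ for all $s$, and $\mu_{k,j}=\pi_{v,j}$.
\item[(T)] The triangular array: $t_s=u_s$, and $\mu_{k,j}=\pi^{(n)}_{k,j}$.
\end{description}
In both cases $(t_s)$ is nondecreasing and $(\mu_s)$ takes finitely many values. We also record
two elementary bounds. For $u\in[0,1]$, $\kappa\in(0,1]$, $r\in(0,1)$ and an integer $m\geq 1$,
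\begin{gather}
|u-u_s|^{\kappa}\leq|u-u_k|^{\kappa}+|k-s|\,n^{-\kappa},\label{holder}\\
\sum_{i\geq 0}(1+i)\,r^{\lfloor i/m\rfloor}\leq m^2\sum_{\ell\geq 0}(1+\ell)\,r^{\ell}
=\frac{m^2}{(1-r)^2}.\label{sum}
\end{gather}

\subsection{The telescoping inequality}
\begin{lem}\label{tele}
Let $\vartheta$ be a metric on $\mathcal{M}\subset\mathcal{P}(E)$, and let $(P_s)_{s\leq k}$ be
kernels which map $\mathcal{M}$ into itself. Suppose that $\mu\mapsto\mu P_{k-i+1}\cdots P_k$ (the
identity if $i=0$) is $c_i$-Lipschitz for every $i\geq 0$, with $c_i\to 0$. If
$(\alpha_s)_{s\leq k}$ and $(\beta_s)_{s\leq k}$ are bounded sequences in $\mathcal{M}$ and
$\beta_s=\beta_{s-1}P_s$ for all $s$, then
$$\vartheta(\alpha_k,\beta_k)\leq\sum_{i\geq 0}c_i\,
\vartheta\left(\alpha_{k-i},\alpha_{k-i-1}P_{k-i}\right).$$
\end{lem}

\paragraph{Proof of Lemma \ref{tele}}
Put $z_i=\alpha_{k-i}P_{k-i+1}\cdots P_k$. Then $z_0=\alpha_k$ and
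$\vartheta(z_i,\beta_k)\leq c_i\vartheta(\alpha_{k-i},\beta_{k-i})\to 0$. The distance
$\vartheta(z_i,z_{i+1})$ is at most the term of index $i$ in the series, and the triangle
inequality concludes. $\square$

\subsection{Approximation in total variation}
Let $\Vert\mu-\nu\Vert_{TV}=\sup_A|\mu(A)-\nu(A)|$. We assume that there are an integer
$m\geq 1$ and constants $r\in(0,1)$, $L>0$, $\kappa\in(0,1]$ for which the following hold for all
$u,v\in[0,1]$ and $x,y\in E$.
\begin{description}
\item[A1] $\Vert\delta_xQ_u^m-\delta_yQ_u^m\Vert_{TV}\leq r$.
\item[A2] $\Vert\delta_xQ_u-\delta_xQ_v\Vert_{TV}\leq L|u-v|^{\kappa}$.
\end{description}
The next statement is Theorem 1 of \citet{T16}, with an explicit constant.

\begin{theo}\label{thTV}
Under {\bf A1--A2}, each $Q_u$ has a unique invariant probability, the array is locally
stationary in total variation, and for all $u\in[0,1]$ and $k+j-1\leq n$,
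$$\Vert\pi^{(n)}_{k,j}-\pi_{u,j}\Vert_{TV}\leq\frac{Lm^2}{(1-r)^2}
\left[\sum_{s=k}^{k+j-1}|u-u_s|^{\kappa}+\frac{1}{n^{\kappa}}\right].$$
\end{theo}

\paragraph{Proof of Theorem \ref{thTV}}
By the classical inequality of \citet{Dob}, a kernel $P$ acts on the complete space
$\mathcal{P}(E)$ with Lipschitz constant at most
$\sup_{x,y}\Vert\delta_xP-\delta_yP\Vert_{TV}\leq 1$. Hence $Q_u^i$ is
$r^{\lfloor i/m\rfloor}$-Lipschitz, and the fixed point theorem (Lemma \ref{fix}) provides
$\pi_u$. In the identity
\begin{equation}\label{append}
\mu_{k,j+1}-\pi_{u,j+1}=(\mu_{k,j}-\pi_{u,j})\otimes Q_{t_{k+j}}
+\pi_{u,j}\otimes(Q_{t_{k+j}}-Q_u),
\end{equation}
the two terms have norms at most $\Vert\mu_{k,j}-\pi_{u,j}\Vert_{TV}$ and
$L|u-t_{k+j}|^{\kappa}$. For $j=1$ we use Lemma \ref{tele} with $P_s=Q_u$, $\alpha_s=\mu_s$ and
$\beta_s=\pi_u$. Altogether,
$$\Vert\mu_{k,j}-\pi_{u,j}\Vert_{TV}\leq L\sum_{i\geq 0}r^{\lfloor i/m\rfloor}|u-t_{k-i}|^{\kappa}
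+L\sum_{s=k+1}^{k+j-1}|u-t_s|^{\kappa}.$$
Case (S) gives Condition 1. By (\ref{holder}) and (\ref{sum}), case (T) gives the stated bound,
and $u=u_k$ gives Condition 2. $\square$

\section{Local stationarity in Wasserstein metrics}\label{sW}
Here $(E,d)$ is complete and separable, $p\geq 1$ and $x_0\in E$. We set
$$W_p(\mu,\nu)=\inf_{\Gamma}\left(\int d(x,y)^p\,\Gamma(dx,dy)\right)^{1/p},\qquad
w(\mu)=1+W_p(\mu,\delta_{x_0}),$$
where $\Gamma$ ranges over the couplings of $\mu$ and $\nu$. The space
$\mathcal{P}_p(E)=\{\mu:w(\mu)<\infty\}$ is complete for $W_p$ \citep[Theorem 6.18]{Villani}, and
$w$ is $1$-Lipschitz on it by the triangle inequality. On $E^j$, the metric $W_p$ is built from
$d_j(x,y)=\big(\sum_{s=1}^jd(x_s,y_s)^p\big)^{1/p}$.

We assume that there are an integer $m\geq 1$ and constants $r\in(0,1)$, $C_1\geq 1$, $C_2>0$,
$\kappa\in(0,1]$ for which the following hold for all $u,v\in[0,1]$ and $x,y\in E$.
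\begin{description}
\item[B1] $\delta_xQ_u\in\mathcal{P}_p(E)$.
\item[B2] $W_p(\delta_xQ_u^m,\delta_yQ_u^m)\leq r\,d(x,y)$ and
$W_p(\delta_xQ_u,\delta_yQ_u)\leq C_1d(x,y)$.
\item[B3] $W_p(\delta_xQ_u,\delta_xQ_v)\leq C_2\left(1+d(x,x_0)\right)|u-v|^{\kappa}$.
\end{description}
Two finite constants enter the result:
$$D=\frac{C_2C_1^{m-1}m^2}{(1-r)^2},\qquad S=\sum_{i\geq 0}\frac{D^i}{(i!)^{\kappa}}.$$

\begin{theo}\label{thW}
Under {\bf B1--B3}, each $Q_u$ has a unique invariant probability $\pi_u$, the number
$M=\sup_{u}w(\pi_u)$ is finite, and the array is locally stationary for $W_p$. More precisely,
for all $u,v\in[0,1]$, $j\geq 1$, $n\geq 1$ and $k\leq n-j+1$,
\begin{align}
W_p(\pi_{v,j},\pi_{u,j})&\leq(1+C_1)^{j-1}DM\,j\,|u-v|^{\kappa},\label{mainS}\\
W_p\big(\pi^{(n)}_{k,j},\pi_{u,j}\big)&\leq(1+C_1)^{j-1}DM
\left[\sum_{s=k}^{k+j-1}|u-u_s|^{\kappa}+\frac{S}{n^{\kappa}}\right].\label{mainT}
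\end{align}
\end{theo}

\paragraph{Note.} This contains Theorem 3 of \citet{T16}. In his notation $M=1+\kappa_2$. The
moments $\kappa_1(1),\ldots,\kappa_1(m)$ of the iterated kernels, on which his constant also
depends, do not appear.

\paragraph{Proof of Theorem \ref{thW}}
By {\bf B2}, {\bf B3} and the triangle inequality,
\begin{equation}\label{point}
W_p(\delta_xQ_v,\delta_yQ_u)\leq C_1d(x,y)+C_2\left(1+d(y,x_0)\right)|u-v|^{\kappa}.
\end{equation}
Integrating this bound and {\bf B2} against couplings (Lemma \ref{couple}), we get for
$\mu,\nu\in\mathcal{P}_p(E)$
\begin{equation}\label{meas}
W_p(\mu Q_v,\nu Q_u)\leq C_1W_p(\mu,\nu)+C_2w(\nu)|u-v|^{\kappa},\qquad
W_p(\mu Q_u^m,\nu Q_u^m)\leq rW_p(\mu,\nu).
\end{equation}
The choice $\nu=\delta_{x_0}$ and {\bf B1} show that the kernels preserve $\mathcal{P}_p(E)$.
Moreover $Q_u^i$ is $c_i$-Lipschitz with $c_i=C_1^{m-1}r^{\lfloor i/m\rfloor}$, and
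$C_2\sum_i(1+i)c_i\leq D$ by (\ref{sum}). Lemma \ref{fix} provides
$\pi_u\in\mathcal{P}_p(E)$. We apply Lemma \ref{tele} with $P_s=Q_u$, $\alpha_s=\mu_s$,
$\beta_s=\pi_u$, and bound each term by (\ref{meas}) with $\mu=\nu=\mu_{k-i-1}$:
\begin{equation}\label{key}
W_p(\mu_k,\pi_u)\leq C_2\sum_{i\geq 0}c_i\,|u-t_{k-i}|^{\kappa}\,w(\mu_{k-i-1}).
\end{equation}

\begin{enumerate}
\item In case (S), (\ref{key}) gives $W_p(\pi_v,\pi_u)\leq Dw(\pi_v)|u-v|^{\kappa}$. Taking
$v=0$ shows that $M\leq(1+D)w(\pi_0)<\infty$, and (\ref{mainS}) follows for $j=1$.

\item In case (T), put $e_k=W_p(\pi_k^{(n)},\pi_{u_k})$. Then $e_s=0$ for $s\leq 0$, and
$w(\pi_s^{(n)})\leq M+e_s$ for all $s\leq n$. Take $u=u_k$ in (\ref{key}). Since
$|u_k-u_{k-i}|^{\kappa}\leq i\,n^{-\kappa}$, we obtain
$$e_k\leq q\Big(M+\max_{s<k}e_s\Big),\qquad q=Dn^{-\kappa}.$$
By induction, $e_k\leq M(q+q^2+\cdots+q^k)$ for $1\leq k\leq n$. For $0\leq i\leq n$ we have
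$n^i\geq i!$, hence $q^i\leq D^i/(i!)^{\kappa}$. Therefore $e_k\leq MqS=DMSn^{-\kappa}$. Adding
the bound on $W_p(\pi_{u_k},\pi_u)$ from point 1 proves (\ref{mainT}) for $j=1$.

\item It remains to append coordinates. For $x,y\in E^j$, (\ref{point}) gives
\begin{align*}
W_p(\delta_x\otimes Q_v,\delta_y\otimes Q_u)&\leq d_j(x,y)+W_p(\delta_{x_j}Q_v,\delta_{y_j}Q_u)\\
&\leq(1+C_1)d_j(x,y)+C_2\left(1+d(y_j,x_0)\right)|u-v|^{\kappa}.
\end{align*}
The last marginal of $\pi_{u,j}$ is $\pi_u$, and $C_2\leq D$. Thus Lemma \ref{couple}, applied to
these kernels from $E^j$ to $E^{j+1}$ with $v=t_{k+j}$, yields
$$W_p(\mu_{k,j+1},\pi_{u,j+1})\leq(1+C_1)W_p(\mu_{k,j},\pi_{u,j})+DM|u-t_{k+j}|^{\kappa}.$$
Induction on $j$ gives (\ref{mainS}) in case (S) and (\ref{mainT}) in case (T). The first bound
implies Condition 1 of Definition \ref{def}, and the second, with $u=u_k$, implies Condition 2.
$\square$
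\end{enumerate}

\paragraph{Note.} The sum $q+\cdots+q^k$ reflects how such chains can behave. On
$E=\mathbb{R}^2$, take $x_0=0$, $a\geq 1$, $\xi_u=(\cos u,\sin u)$ and
$\zeta_u=(\sin u,-\cos u)$. Let $Q_u$ be the deterministic kernel
$x\mapsto(1+a\langle x,\zeta_u\rangle)\xi_u$. Its square is the constant map $\xi_u$, so
{\bf B1--B3} hold with $m=2$, $r=1/2$, $\kappa=1$, $C_1=a$, $C_2=2a$, and $M=2$. Since
$\langle\xi_v,\zeta_u\rangle=\sin(u-v)$, we find exactly $e_k=\tilde{q}+\cdots+\tilde{q}^{\,k}$
with $\tilde{q}=a\sin(1/n)$. For $a=2n$ this gives $e_n\geq(2\sin 1)^{a/2}$. Hence $S$ cannot be
replaced by a polynomial in $C_1$ and $C_2$.

\section{Local stationarity under a drift condition}\label{sV}
We return to a general metric space $E$. For a measurable $V:E\to[1,\infty)$ and a signed measure
$\xi$, let $\Vert\xi\Vert_V=\sup_{|f|\leq V}|\xi f|=|\xi|V$. On $E^j$ the same notation refers to
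the weight $V_j(x)=V(x_1)+\cdots+V(x_j)$. The assumptions are as follows.
\begin{description}
\item[F1] There are an integer $m\geq 1$, constants $\epsilon,b,\eta>0$, $K\geq 1$,
$\lambda\in(0,1)$, $R>2b/(1-\lambda)$ and a probability $\nu$ with the following properties. For
every $u\in[0,1]$ we have $Q_uV\leq KV$, and every product $P=Q_{v_1}\cdots Q_{v_m}$ with
$\max_i|v_i-u|\leq\epsilon$ satisfies
$$PV\leq\lambda V+b,\qquad\delta_xP\geq\eta\nu\ \text{ whenever }V(x)\leq R.$$
\item[F2] There are $\kappa\in(0,1]$ and a positive measurable function $\widetilde{V}$ such that
$H=\sup_u\pi_u\widetilde{V}<\infty$ and
$\Vert\delta_xQ_u-\delta_xQ_v\Vert_V\leq\widetilde{V}(x)|u-v|^{\kappa}$ for all $u,v,x$.
\end{description}
The proof below shows that {\bf F1} alone gives existence and uniqueness of $\pi_u$. The next
statement corresponds to Theorem 4 of \citet{T16}.

\begin{theo}\label{thV}
Suppose that {\bf F1--F2} hold.
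\begin{enumerate}
\item The array is locally stationary in total variation, and
$$\Vert\pi_k^{(n)}-\pi_u\Vert_V\leq C\left[|u-u_k|^{\kappa}+n^{-\kappa}\right],$$
where $C$ depends only on $H$ and on the constants in {\bf F1}.
\item Suppose also that $\Vert\delta_xQ_u-\delta_xQ_v\Vert_{TV}\leq L(x)|u-v|^{\kappa}$ for all
$u,v,x$, where
$$G=\sup_{u\in[0,1]}\ \sup_{1\leq i\leq j}\int V(x_i)L(x_j)\,\pi_{u,j}(dx)<\infty.$$
Then for each $j$ there is a constant $C^{(j)}$, independent of $k,n,u$, such that
$$\Vert\pi_{k,j}^{(n)}-\pi_{u,j}\Vert_V\leq C^{(j)}\left[|u-u_k|^{\kappa}+n^{-\kappa}\right],$$
and the array is locally stationary for the $V$-norms.
\end{enumerate}
\end{theo}

\paragraph{Note.} The original statement omits $\epsilon$, $\eta$ and $R$ from the parameters of
$C$, although they enter its proof. The list does need to be enlarged. Take $E=\{0,1\}$, $V=1$,
$\eta<1/2$ and $\delta_xQ_u=(1-2\eta)\delta_x+2\eta\pi_u$, where $\pi_u$ is the Bernoulli law of
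parameter $\frac12\min(1,u^{\kappa}/\eta)$. Then {\bf F1--F2} hold with $m=K=\epsilon=1$,
$\lambda=b=1/2$, $R=3$, $\nu=\delta_0$ and $\widetilde{V}=2$. The choice $k=0$,
$u^{\kappa}=\eta$, $n\to\infty$ forces $C\geq 1/\eta$.

\paragraph{Proof of Theorem \ref{thV}}
\begin{enumerate}
\item The space $\mathcal{M}=\{\mu\in\mathcal{P}(E):\mu V<\infty\}$ is complete for the $V$-norm
and is preserved by each $Q_u$. By Lemma \ref{harris}, a product of $i$ kernels with nondecreasing
parameters is $A\gamma^{\lfloor i/m\rfloor}$-Lipschitz on it. Lemma \ref{fix} provides
$\pi_u\in\mathcal{M}$. We now use Lemma \ref{tele} with the two chains exchanged, that is with
$P_s=Q_{t_s}$, $\alpha_s=\pi_u$ and $\beta_s=\mu_s$. Since
$\Vert\pi_u-\pi_uQ_t\Vert_V\leq H|u-t|^{\kappa}$ by {\bf F2},
$$\Vert\mu_k-\pi_u\Vert_V\leq AH\sum_{i\geq 0}\gamma^{\lfloor i/m\rfloor}|u-t_{k-i}|^{\kappa}.$$
Put $C=AHm^2/(1-\gamma)^2$. By (\ref{holder}) and (\ref{sum}), case (T) gives the stated bound and
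case (S) gives $\Vert\pi_v-\pi_u\Vert_V\leq C|u-v|^{\kappa}$. By (\ref{append}), passing from $j$
to $j+1$ adds at most $H|u-t_{k+j}|^{\kappa}$ to the total variation distance. Both conditions of
Definition \ref{def} follow.

\item Since $Q_tV\leq KV$, the first term of (\ref{append}) has $V$-norm at most
$(1+K)\Vert\mu_{k,j}-\pi_{u,j}\Vert_V$. For the second term, if $|f|\leq V_{j+1}$ and $x\in E^j$,
then
$$\left|\int f(x,y)\,(Q_t-Q_u)(x_j,dy)\right|\leq
\left(2L(x_j)V_j(x)+\widetilde{V}(x_j)\right)|u-t|^{\kappa}.$$
Integration against $\pi_{u,j}$ gives
$$\Vert\mu_{k,j+1}-\pi_{u,j+1}\Vert_V\leq(1+K)\Vert\mu_{k,j}-\pi_{u,j}\Vert_V
+(2jG+H)|u-t_{k+j}|^{\kappa}.$$
We conclude by induction on $j$ in cases (S) and (T), using (\ref{holder}) in the latter.
$\square$
\end{enumerate}

\section{Auxiliary results}\label{sAux}
\subsection{Invariant probabilities}
The first lemma is the usual fixed point argument, which is also the one used in \citet{T16}.

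\begin{lem}\label{fix}
Let $\mathcal{M}\subset\mathcal{P}(E)$ contain the Dirac masses and be complete for a metric whose
convergence implies weak convergence. Suppose that the kernel $P$ preserves $\mathcal{M}$ and that
$P^i$ is $c_i$-Lipschitz on $\mathcal{M}$, with $c_i\to 0$. Then $P$ has exactly one invariant
probability in $\mathcal{P}(E)$, and it belongs to $\mathcal{M}$.
\end{lem}

\paragraph{Proof of Lemma \ref{fix}}
Some power of $P$ is a strict contraction, with a unique fixed point $\pi\in\mathcal{M}$. It also
fixes $\pi P$, so $\pi P=\pi$. Then $\delta_xP^i\to\pi$ for every $x$. If $\pi'$ is invariant and
$f$ is bounded and continuous, dominated convergence gives $\pi'f=\pi'P^if\to\pi f$. Hence
$\pi'=\pi$. $\square$

\subsection{A coupling lemma for Section \ref{sW}}
We use the convexity of the transport cost \citep[Theorem 4.8]{Villani}. It states that if
$z\mapsto\alpha_z$ and $z\mapsto\beta_z$ are measurable families of probabilities on a Polish
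space and $\Gamma$ is a probability on the parameter space, then
$$W_p^p\left(\int\alpha_z\,\Gamma(dz),\int\beta_z\,\Gamma(dz)\right)\leq
\int W_p^p(\alpha_z,\beta_z)\,\Gamma(dz).$$

\begin{lem}\label{couple}
Let $P,P'$ be kernels from a Polish metric space $(F,d_F)$ to another one. Suppose that
$W_p(\delta_xP,\delta_yP')\leq a\,d_F(x,y)+h(y)$ for all $x,y\in F$, where $a\geq 0$ and $h\geq 0$
is measurable. Then, for $\mu,\nu\in\mathcal{P}_p(F)$,
$$W_p(\mu P,\nu P')\leq aW_p(\mu,\nu)+(\nu h^p)^{1/p}.$$
\end{lem}

\paragraph{Proof of Lemma \ref{couple}}
Let $\Gamma$ be a coupling of $\mu$ and $\nu$. By convexity, $W_p(\mu P,\nu P')$ is at most the
$L^p(\Gamma)$ norm of $a\,d_F(x,y)+h(y)$. Apply Minkowski's inequality and take the infimum over
$\Gamma$. $\square$

\subsection{A contraction lemma for Section \ref{sV}}
The contraction of one block in the next proof is the argument of \citet{HM}. Counting the blocks
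to which it does not apply avoids a separate treatment of small $n$.

\begin{lem}\label{harris}
Under {\bf F1}, there are $A\geq 1$ and $\gamma\in(0,1)$, depending only on the constants in
{\bf F1}, such that
$$\Vert\xi Q_{t_1}\cdots Q_{t_i}\Vert_V\leq A\gamma^{\lfloor i/m\rfloor}\Vert\xi\Vert_V$$
whenever $0\leq t_1\leq\cdots\leq t_i\leq 1$, $\xi(E)=0$ and $\Vert\xi\Vert_V<\infty$.
\end{lem}

\paragraph{Proof of Lemma \ref{harris}}
Put $\theta=\eta/(2b)$ and $U=1+\theta V$. Let $P$ be a product as in {\bf F1}, let $|f|\leq U$,
and write $\sigma=V(x)+V(y)$. The minorization and the drift inequality give
$$|Pf(x)-Pf(y)|\leq 2-2\eta\,\mathbf{1}_{\sigma\leq R}+\theta(\lambda\sigma+2b)
\leq\gamma(2+\theta\sigma)=\gamma\left(U(x)+U(y)\right),$$
where
$$\gamma=\max\left\{1-\frac{\eta}{2},\ \lambda,\
\frac{2+\theta(\lambda R+2b)}{2+\theta R}\right\}<1.$$
Indeed, for $\sigma\leq R$ the second expression equals $2-\eta+\theta\lambda\sigma$, and for
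$\sigma>R$ its ratio to $2+\theta\sigma$ decreases with $\sigma$. Write the Jordan decomposition
of $\xi\neq 0$ as $c(\alpha-\beta)$, with $c>0$ and mutually singular probabilities $\alpha,\beta$.
Integrating against $c\,\alpha(dx)\beta(dy)$ yields
$\Vert\xi P\Vert_U\leq\gamma\Vert\xi\Vert_U$.

Now cut $t_1,\ldots,t_i$ into $\lfloor i/m\rfloor$ consecutive blocks of length $m$ and a shorter
remainder. By monotonicity, the parameter varies by more than $\epsilon$ in at most $1/\epsilon$
blocks. Every other block contracts the $U$-norm by $\gamma$, and any single kernel multiplies it
by at most $K$. As $\theta V\leq U\leq(1+\theta)V$, the lemma holds with
$A=(1+1/\theta)K^m(K^m/\gamma)^{1/\epsilon}$. $\square$

\end{document}
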